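\documentclass[12pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\Filt}{\mathrm{Filt}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Hom}{Hom}
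\DeclareMathOperator{\colim}{colim}

\title{Generating functions with arbitrary fiber,\\ and the number of variables they need}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Courte and Shende classified, up to stabilization, the tame generating functions on $M\times\R^n$ of a closed Legendrian in $J^1M$. We prove the classification for every fiber bundle over $M$ and every Legendrian proper over $M$, using sheaves with values in local systems of spectra on the fiber. We also prove it in an explicit unstable range. In particular, a generating function on $M\times \R^n$ for a generic Legendrian, whose Morse indices lie in an interval of length $w\geq1$, is stably equivalent to one with $3w+2\dim M+2$ auxiliary variables. This number is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

Generating functions turn questions about Legendrians into parametrized Morse theory. Let $p:E\to M$ be a fiber bundle and $f:E\to\R$ a function whose vertical differential is transverse to zero. The $1$-jet of $f$ then defines a Legendrian immersion of the fiberwise critical locus $\Sigma_f$ into $J^1M$. We say that $f$ generates $\Lambda\subset J^1M$ if this map is a diffeomorphism onto $\Lambda$. The Legendrian is unchanged by fibered diffeomorphisms, and by the stabilization $f\mapsto f\oplus h$, where $h(u,v)=v^2-u^2$. One would like to list the generating functions of $\Lambda$ modulo these operations.

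For germs along the critical locus, called \emph{semi-local} generating functions, Giroux \cite{Giroux} and Latour \cite{Latour} showed that the classes correspond to null-homotopies of the stable Gauss map. For global functions, tame at infinity, the first results concerned the zero section \cite{Viterbo,Theret} and the unknot \cite{JT}. Recently Courte and Shende \cite{CS} treated all closed Legendrians, for $E=M\times\R^n$: stably, a tame generating function amounts to its germ, its sheaf of spectra, and an identification of their microlocalizations.

\vspace{2mm}
Their theorem leaves two questions open. The first concerns the fiber. General bundles occur in the work of Eliashberg and Gromov \cite{EG}, and they carry the torsion invariants of \cite{AI,AIS}, whereas the argument of \cite{CS} uses that $\R^n$ is contractible. The second concerns the number of auxiliary variables, on which \cite{CS} gives no bound. Tanaka and Traynor \cite{TT} asked for the minimal number (for functions linear at infinity, and allowing Legendrian isotopy) and proved lower bounds. Upper bounds come from particular constructions, such as that of Fuchs and Rutherford in dimension one \cite{FR}.

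To treat a general fiber we change the coefficients. We attach to $f$ a sheaf $\s(f)$ on $M\times\R$ whose stalk at $(x,z)$ is the stable homotopy type of the pair $(E_x,\{f_x>z\})$, \emph{parametrized over $E_x$}. This is a local system of spectra on $E_x$; for connected fibers, it is a module over the spherical group ring of $\Omega E_x$. Write $\Sh_\Lambda(E)$ and $\mu\Sh_\Lambda(E)$ for the spaces of sheaves and microsheaves along $\Lambda$ with these coefficients. Write $\GF_\Lambda(E)$ and $\mu\GF_\Lambda(E)$ for the spaces of tame and of semi-local generating functions on $E\times\R^{2j}$, in the colimit over $j$. There is a commutative square
\begin{equation}\label{eq:square}
\begin{tikzcd}
\GF_\Lambda(E)\arrow[r,"\s"]\arrow[d]&\Sh_\Lambda(E)\arrow[d]\\
\mu\GF_\Lambda(E)\arrow[r,"\mu"]&\mu\Sh_\Lambda(E).
\end{tikzcd}
\end{equation}

\begin{thmintro}\label{thm:stable}
Let $E\to M$ be any smooth fiber bundle and $\Lambda\subset J^1M$ a Legendrian submanifold which is proper over $M$. Then \eqref{eq:square} is a homotopy pullback square.
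\end{thmintro}

For $E=M$ and $\Lambda$ closed, this is \cite[Thm.~1]{CS}, which we do not use. The lower left corner is $\Map_M(\Lambda,E)\times\mu\GF_\Lambda(M)$ by Proposition~\ref{prop:semilocal}, so the classification remains topological.

Our second result applies before passing to the colimit. Let $m=\dim M$ and let $n$ be the fiber dimension. For a semi-local generating function $\phi$ on $E$, let $\GF(\phi)$ be the space of tame generating functions \emph{on $E$ itself} with germ $\phi$. Let $\Sh(\phi)$ be the homotopy fiber of $\Sh_\Lambda(E)\to\mu\Sh_\Lambda(E)$ over $\mu(\phi)$.

\begin{thmintro}\label{thm:unstable}
Suppose that $\Lambda\to M$ has finite fibers, which is a generic condition. Suppose that the fiberwise Hessian of $\phi$ has everywhere at least $a$ negative and at least $b$ positive eigenvalues, where $w:=n-a-b\geq1$. If
\[0\leq k\leq\min(a,b)-w-m,\]
then every lifting problem of the following form has a solution up to homotopy:
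\[\begin{tikzcd}
\del D^k\arrow[r]\arrow[d]&\GF(\phi)\arrow[r,"\oplus h"]&\GF(\phi\oplus h)\arrow[d,"\s"]\\
D^k\arrow[rr]\arrow[urr,dashed]&&\Sh(\phi).
\end{tikzcd}\]
\end{thmintro}

Thus $k=0$ gives existence and $k=1$ gives uniqueness, each after a single stabilization. Define the \emph{spread} of a generating function to be
\[\max(\text{index}+\text{nullity})-\min(\text{index}),\]
the extrema being taken over its fiberwise critical points. For a front whose only singularities are cusps and crossings, this is the difference between the extreme values of the Maslov potential.

\begin{thmintro}\label{thm:variables}
Let $w\geq1$ and suppose that $\Lambda\to M$ has finite fibers. Let $f:M\times\R^n\to\R$ be a tame generating function for $\Lambda$ of spread at most $w$. Then there is a tame generating function
\[f':M\times\R^{3w+2m+2}\to\R\]
such that $f$ and $f'$ become fiberwise diffeomorphic after adding constant nondegenerate quadratic forms. For every $w\geq1$ and $m\geq0$, the number $3w+2m+2$ cannot be lowered.
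\end{thmintro}

Without the finiteness hypothesis we obtain the weaker bound $3w+8m+8$ (Remark~\ref{rem:nongeneric}). As in \cite{CS}, the behavior at infinity is not prescribed. Prescribing it brings in spaces of $h$-cobordisms \cite{EG,Kragh}, which we do not study.

\vspace{2mm}
The proof in \cite{CS} doubles $\Lambda$ and moves one copy across the other. Ours is local on $M$ and uses no Legendrian isotopy. An explicit formula with two extra variables turns a function on an isolating block, in the sense of Conley \cite{Conley}, into a tame function on the whole bundle (Section~\ref{sec:barrier}). Blocks can be glued over $M$, which reduces the problem to one fiber. There a sheaf is a filtered object (Section~\ref{sec:sheaves}), and we realize it by a gradient flow using general position (Section~\ref{sec:attaching}). This last step reverses Franks' description of attaching maps by connecting orbits \cite{Franks}. When $M$ is a point, the count $3w+2$ is the one suggested by the Stallings--Wall embedding theorem \cite{Wall}. Examples are in Section~\ref{sec:examples}.

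\section{Generating functions}\label{sec:gf}

\subsection{Tame generating functions}

Throughout, $\Lambda$ is proper over $M$. For $f:E\to\R$ we write $\bar f=(p,f):E\to M\times\R$.

\begin{dfn}[Tameness]
A \emph{wall} over an open set $Q\subset M\times\R$ is a hypersurface of $\bar f^{-1}(Q)$, possibly empty, on which $\bar f$ is a submersion and which bounds a closed domain proper over $Q$. The function $f$ is \emph{tame} if $\Sigma_f$ is proper over $M$, and $M\times\R$ is covered by open sets $Q$ such that every compact subset of $\bar f^{-1}(Q)$ is enclosed by a wall over $Q$.
\end{dfn}

This is a local form of the condition ``fibration at infinity'' of \cite{EG,CS}. Appendix~\ref{app} shows that it is preserved by adding squares, and that for $E=M\times\R^n$ it agrees with the condition of \cite{CS} after one stabilization.

\subsection{Spaces of generating functions}

A sheaf of sets on the category of manifolds defines a space, by evaluation on extended simplices. Homotopy classes of maps from a manifold $T$ to this space are concordance classes of sections over $T$. Pullbacks along morphisms which lift concordances are homotopy pullbacks \cite[Prop.~2.17 and A.6]{MW}.

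All our spaces of functions are defined in this way. A family over $T$ of tame, or semi-local, generating functions for $\Lambda$ is one on $E\times T\to M\times T$ which generates the product of $\Lambda$ with the zero section of $T^*T$. In $\GF(\phi)$ we require the germ to be the pullback of $\phi$.

\begin{lem}\label{lem:moser}
The homotopy fiber of $\GF_\Lambda(E)\to\mu\GF_\Lambda(E)$ over $\phi$ is $\colim_j\GF(\phi\oplus h^j)$. Two functions lie in the same component of $\GF_\Lambda(E)$ if and only if they have fiberwise isotopic stabilizations.
\end{lem}
\begin{proof}
This is Moser's argument, as in \cite{Theret,CS}. Let $\phi_s$ be a concordance of germs. The function $\del_s\phi$ vanishes on the critical locus, which is cut out transversely by the vertical derivatives. Hence $\del_s\phi=-Y\phi$ for a vertical field $Y$. After cutting $Y$ off, the flow of $\del_s+Y$ is a fibered isotopy $\psi_s$ with $\phi_s\circ\psi_s=\phi_0$. If $f$ has germ $\phi_0$, then $f\circ\psi_s^{-1}$ lifts the concordance. For a concordance $f_s$ of tame functions, Lemma~\ref{lem:lifts} extends $\del_s+Y$ to a complete field preserving $f$.
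\end{proof}

\subsection{Semi-local generating functions}

\begin{prop}\label{prop:semilocal}
There is an equivalence $\mu\GF_\Lambda(E)\simeq\Map_M(\Lambda,E)\times\mu\GF_\Lambda(M)$.
\end{prop}
\begin{proof}
Embed $E$ over $M$ in $M\times\R^{2d}$, and identify its fiberwise normal bundle with an open neighborhood $E'$. Adding a positive definite form gives a map $\mu\GF_\Lambda(E)\to\mu\GF_\Lambda(E')$. Continue in the same way with the vertical tangent bundle of $E$, and then with the normal bundle again. Two consecutive maps compose to the addition of a constant form, which is an equivalence. So the first map is an equivalence.

By isotopy extension, the critical locus defines a fibration of $\mu\GF_\Lambda(M\times\R^{2d})=\mu\GF_\Lambda(M)$ over the space of embeddings $\Lambda\to M\times\R^{2d}\times\R^\infty$ over $M$. This base is contractible by general position. The space $\mu\GF_\Lambda(E')$ is the pullback to the embeddings with image in $E'\times\R^\infty$, and these form a model of $\Map_M(\Lambda,E)$.
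\end{proof}

We write $\Sigma$ for the critical locus of $\phi$.

\begin{dfn}
The germ $\phi$ is \emph{$(a,b)$-split} if, for each $x\in M$, the function $\phi_x$ near $\Sigma_x$ has the form
\[\gamma(y)-|u|^2+|v|^2,\qquad (y,u,v)\in N\times\R^a\times\R^b,\]
for some manifold $N$ of dimension $w=n-a-b$.
\end{dfn}

Under the hypotheses of Theorem~\ref{thm:unstable}, $\phi$ is $(a,b)$-split, by the splitting lemma at each of the finitely many points of $\Sigma_x$. For arbitrary $\phi$, the germ $\phi\oplus h^j$ is $(j,j)$-split with $w=n$.

\begin{lem}\label{lem:destabilize}
Let $E=M\times\R^n$ with $n\geq2m+4$. If the Hessian of $\phi$ has everywhere more than $m$ negative eigenvalues, then $\phi$ is fiberwise isotopic to $\phi'-u^2$, with $\phi'$ a germ on $M\times\R^{n-1}$. The same holds with the signs reversed.
\end{lem}
\begin{proof}
Let $\beta:\R\to\R$ be smooth, positive on $(-\infty,0)$ and zero elsewhere. The matrix $\beta(\mathrm{Hess}\,\phi)$ has rank greater than $m$ along $\Sigma$. Applied to a generic constant vector, it therefore gives a nowhere zero vertical field $\xi$ along $\Sigma$, on which the Hessian is negative. In particular $\xi$ is nowhere tangent to $\Sigma$, so it extends $\Lambda\cong\Sigma$ to an embedding of $\Lambda\times[-1,1]$ over $M$.

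Since $n\geq2(m+1)+2$, any two such embeddings are fiberwise isotopic. We may thus assume that $\Sigma\subset M\times\R^{n-1}$ and that $\xi$ points in the last coordinate direction. Now apply the parametrized Morse lemma in that coordinate.
\end{proof}

\section{Sheaves}\label{sec:sheaves}

\subsection{Recollections on sheaves}

For a space $F$, let $\Sp^F$ be the $\infty$-category of local systems of spectra on $F$. A space $O$ over $F$ defines an object $[O]$, whose stalks are the unreduced suspension spectra of the homotopy fibers of $O\to F$. Maps $[O]\to Y$ are sections of $Y$ over $O$. We write $[O,O']$ for the cofiber of $[O']\to[O]$. For a locally closed subset $Z$ of a manifold over $F$, we put
\[\langle Z\rangle=[O,O\setminus Z],\]
where $O$ is any open set in which $Z$ is closed. By excision the choice of $O$ does not matter.

The categories $\Sp^{E_x}$ form a local system on $M$, and we consider sheaves on $M\times\R$ with these coefficients. Locally the coefficient category is a fixed $\Sp^F$. It is stable, symmetric monoidal and compactly generated, so the six operations and the microlocal theory of \cite{KS} are available \cite{Volpe,RS}. We identify $J^1M$ with the rays in $T^*(M\times\R)$ which are positive on $\del_z$. All sheaves below have microsupport in the union of the zero section and the cone over $\Lambda$.

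The space $\Sh_\Lambda(E)$ consists of the sheaves which vanish for $z\ll0$, locally over $M$, and their isomorphisms. Microsheaves are obtained as usual, by sheafifying the quotients by sheaves with microsupport outside a given open set. The space $\mu\Sh_\Lambda(E)$ consists of those supported on $\Lambda$. (Restricting to simple objects, as \cite{CS} does, changes none of the fibers $\Sh(\phi)$.) Morphisms of microsheaves are computed by $\mu hom$ \cite[Thm.~6.1.2]{KS}, and on an open set $Q$ there is the Sato triangle \cite[(4.3.1)]{KS}
\begin{equation}\label{eq:sato}
\Gamma\big(Q,\delta^*\mathcal{H}om(\mathrm{pr}_1^*G,\mathrm{pr}_2^*G')\big)\to\Hom_Q(G,G')\to\Gamma\big(T^*Q\setminus 0,\mu hom(G,G')\big),
\end{equation}
where $\delta$ is the diagonal. See \cite{KL} for an $\infty$-categorical account.

A \emph{box} is a product $Q=U\times I$ of a ball and a bounded open interval, such that $U\times\del I$ misses the front of $\Lambda$. By Sard's theorem, boxes form a basis. A sheaf $G$ on $Q$ is constant near the bottom and near the top, with values $G_-$ and $G_+$. The microlocal Morse lemma gives
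\[\Gamma(Q,G)=G_+,\qquad\Gamma_c(Q,G\otimes\omega_Q)=G_-.\]
By adjunction $G$ maps to the constant sheaf with value $G_-$, and we call the fiber $G_I$. The functor $G\mapsto G_I$ is right adjoint to the inclusion of the sheaves with $G_-=0$. It does not change the microlocalization.

\subsection{The sheaf of a generating function}

Let $\mathcal L$ be the local system on $E$ whose value at $e\in E_x$ is $[\{e\}]\in\Sp^{E_x}$, twisted by the relative dualizing sheaf. Poincar\'e duality reads $\Gamma_c(Z,\mathcal L)=\langle Z\rangle$ for $Z\subset E_x$. For a function $f$ on an open set $O\subset E$, define
\[\s(O,f)=(p\times\id)_!\,\mathcal L_{\{(e,z)\,:\,e\in O,\ f(e)\leq z\}},\qquad \s(f)=\s(E,f).\]
The stalk at $(x,z)$ is $[O_x,\{f_x>z\}]$. Integrating out a new variable gives natural isomorphisms $\s(f-u^2)\simeq\s(f)$ and $\s(f+v^2)\simeq\s(f)[1]$. On $E\times\R^{2j}$ we shift $\s$ by $[-j]$, which makes it invariant under stabilization. If $f$ is tame, replacing $!$ by $*$ changes $\s(f)$ by a locally constant sheaf. So for $E=M\times\R^n$ we recover the sheaf of \cite{CS}, up to the choice of shift.

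A \emph{handle} of $\phi$ over a box $Q$ is an open domain $H$, containing the part of $\Sigma$ over $Q$, and bounded by a wall for $\phi$ which extends over a neighborhood of $\overline Q$. Over a small box around $(x,z)$ there are handles inside any given neighborhood of $\Sigma$. Indeed, surround the critical points in $\phi_x^{-1}(z)$ by a compact hypersurface of this level set, and transport it to the nearby level sets.

\begin{lem}\label{lem:handle}
The sheaf $\s(H,\phi)$ on $Q=U\times I$ has microsupport along $\Lambda$. If $f\in\GF(\phi)$ agrees with $\phi$ on $\overline H$, then extension by zero gives $\s(H,\phi)\simeq\s(f)_I$. Moreover $\s(f)\in\Sh_\Lambda(E)$.
\end{lem}
\begin{proof}
The first claim is the estimate for proper direct images \cite[Prop.~5.4.4]{KS}. The boundary of $H$ contributes nothing, because $\bar\phi$ is a submersion on the wall and $c=\inf I$ is a regular value.

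The complement of $H$ in $\{f\leq z\}$ has two parts. By Lemma~\ref{lem:lifts}, the part $\{f\leq c\}$ is a fiber bundle over $U$, so it contributes a constant sheaf. By the same lemma, the rest is in each fiber a product with $(c,z]$, so it contributes zero. Similarly $\{f_x\leq z\}$ is a product with $(-\infty,z]$ when $z\ll0$.
\end{proof}

By the same argument, an inclusion of handles induces a microlocal isomorphism over the smaller box. Near any point of $M\times\R$, any two handles contain a third. The microlocalizations of the sheaves $\s(H,\phi)$ therefore glue to a microsheaf $\mu(\phi)$. Applying these constructions over $M\times T$ defines the square \eqref{eq:square}.

\subsection{Sheaves near one fiber}

The space $\Sh(\phi)$ is the space of global sections of a sheaf of spaces $\mathcal S$ on $M$. We compute its stalk at $x$. Put $F=E_x$, and consider partitions
\[\PP=(c_0>c_1>\dots>c_r)\]
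of a fixed interval containing all critical values of $\phi_x$, where the $c_j$ are regular values. If $\PP$ is fine enough, there are handles $H_j$ over $I_j=(c_j,c_{j-1})$ near $x$. Put $C_j=\s(H_j,\phi)_+$. Let $\Filt(\PP)$ be the space of filtered objects
\[0=Y_0\to Y_1\to\dots\to Y_r\quad\text{in }\Sp^F,\qquad\text{with equivalences }Y_j/Y_{j-1}\simeq C_j.\]
A refinement of $\PP$ filters each $C_j$, and so induces a map between these spaces.

\begin{prop}\label{prop:stalk}
There is an equivalence $\mathcal S_x\simeq\colim_\PP\Filt(\PP)$. It takes a sheaf $G$ to the fibers $Y_j$ of the maps $G_{(x,c_0)}\to G_{(x,c_j)}$.
\end{prop}
\begin{proof}
Let $\mathcal D(I)$ be the colimit over $U\ni x$ of the categories of sheaves on $U\times I$ with $G_-=0$. We first show that microlocalization is fully faithful on $\colim_\PP\prod_j\mathcal D(I_j)$, where the transition functors are $G\mapsto G_{I'}$ for $I'\subset I$.

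By \eqref{eq:sato}, it suffices to show that any homotopy class in the first term of that triangle dies under refinement. On a small box $Q'=U'\times I'$ around a given point $(x,z)$, the class comes from
\[\Gamma\big(Q'\times Q',\mathcal Hom(\mathrm{pr}_1^*G,\mathrm{pr}_2^*G')\big)=\Hom\big(\Gamma_c(Q',G\otimes\omega_{Q'}),\Gamma(Q',G')\big).\]
This spectrum becomes zero when $G$ is replaced by $G_{I'}$. The critical values form a compact set, and $G_{I'}=0$ if $I'$ contains none of them. So the class dies on every interval of a sufficiently fine partition.

It follows that $\mathcal S_x$ is the colimit over $\PP$ of the spaces of germs of sheaves $G$ with isomorphisms $G_{I_j}\simeq\s(H_j,\phi)$. Over $I_j$, such a sheaf is an extension of a constant sheaf $G_-$ by $\s(H_j,\phi)$. It is classified by a map from $G_-$ to $\Gamma(U\times I_j,\s(H_j,\phi))[1]=C_j[1]$, that is, by a fiber sequence $C_j\to G_+\to G_-$. Gluing along the levels $c_j$, we find that $G$ amounts to a tower $G_{(x,c_0)}\to\dots\to G_{(x,c_r)}=0$ with fibers $C_j$. This is the same as a point of $\Filt(\PP)$.
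\end{proof}

For $G=\s(O,f)$ we obtain $Y_j=[\{f_x>c_j\},\{f_x>c_0\}]$, and the graded pieces are identified by the inclusions of the handles.

\section{The barrier trick}\label{sec:barrier}

\subsection{From blocks to tame functions}

\begin{dfn}[Blocks]
A \emph{block} with germ $\phi$ is a triple $(f,\ell_+,\ell_-)$ of smooth functions on $E$, with $\ell_\pm\geq0$, such that:
\begin{itemize}
\item near $\Sigma$ it equals $(\phi,0,0)$;
\item the set $B=\{\ell_+\leq1,\ \ell_-\leq1\}$ is proper over $M$;
\item on the complement of $\Sigma$ in some neighborhood of $B$, there exists a vertical field $X$ with $Xf>0$, and with $\pm X\ell_\pm>0$ wherever $\ell_\pm>0$.
\end{itemize}
We write $B^\circ=\{\ell_+<1,\ \ell_-<1\}$, and $\Bl(\phi)$ for the space of blocks.
\end{dfn}

Nothing is required of $f$ away from $B$. The conditions on $X$ are convex, so it suffices to find $X$ locally.

Let $P(y,s)=1+y-(1-s)e^y$. The function $P(\cdot,0)$ is conjugate to $-u^2$ by a diffeomorphism of $\R$, and we use this to identify $P(y_+,0)-P(y_-,0)$ with $h$. The \emph{completion} of a block is the function on $E\times\R^2$ given by
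\begin{equation}\label{eq:completion}
\hat f=f+P(y_+,\ell_+)-P(y_-,\ell_-)=f\oplus h+e^{y_+}\ell_+-e^{y_-}\ell_-.
\end{equation}
Eliminating $y_\pm$ produces logarithmic barriers along the boundary of $B$, namely the function
\[g=f-\log(1-\ell_+)+\log(1-\ell_-)\qquad\text{on }B^\circ.\]

\begin{prop}\label{prop:completion}
We have $\hat f\in\GF(\phi\oplus h)$, and $\s(\hat f)\simeq\s(B^\circ,g)$ compatibly with handles.
\end{prop}
\begin{proof}
For $s\geq1$, the function $P(\cdot,s)$ is a diffeomorphism of $\R$. So there are no critical points over $E\setminus B^\circ$. Over $B\setminus\Sigma$ we have $X\hat f>0$, and near $\Sigma$ we have $\hat f=\phi\oplus h$. Tameness is Lemma~\ref{lem:tame}.

Over a point of $E\setminus B^\circ$, the set $\{\hat f\leq z\}$ is a closed half-plane, which has no compactly supported cohomology. Hence $\s(\hat f)=\s(B^\circ\times\R^2,\hat f)$. On $B^\circ\times\R^2$, the coordinates $y_\pm+\log(1-\ell_\pm)$ turn $\hat f$ into $g\oplus h$, and they agree with $y_\pm$ near $\Sigma$.
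\end{proof}

\subsection{From tame functions to blocks}

\begin{prop}\label{prop:toblock}
Every $f\in\GF(\phi)$ is part of a block $(f,\ell_+,\ell_-)$ whose completion is fiberwise isotopic to $f\oplus h$, by an isotopy which is the identity near $\Sigma\times\R^2$.
\end{prop}
\begin{proof}
Take the field $X$ of Lemma~\ref{lem:lifts}. By property $(*)$ of that lemma, a half-orbit on which $f$ is bounded is relatively compact, so it accumulates only on $\Sigma$. Choose a function $c>0$ on $M$ with $|f|<c$ on $\Sigma$, and a closed neighborhood $C$ of $\Sigma$ which is proper over $M$.

By $(*)$, the orbits meeting $C$ cross $V=\{f=c\}$ in a set whose closure is proper over $M$. Choose $\rho\geq0$ on $V$, supported away from this closure, with $(p,\rho)$ proper. Extend $\rho$ to be constant on orbits, and zero on the orbits which miss $V$. The orbits through $\operatorname{supp}\rho$ avoid $C$, so by $(*)$ their union is closed, and $\rho$ is smooth. Every orbit meets $V$ or $C$, so $(*)$ also shows that $(p,\rho+|f|)$ is proper.

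Let $\theta:\R\to\R$ be smooth and unbounded, zero on $(-\infty,0]$, with $\theta'>0$ elsewhere. Then $\ell_\pm=\theta(\rho\pm f-c)$ defines a block, and $\pm X\ell_\pm\geq0$ on all of $E$. For $s\in[0,1]$ and $y\in\R^2$, put
\[f_{s,y}=f+s(e^{y_+}\ell_+-e^{y_-}\ell_-).\]
The difference $f_{s,y}-f$ is nondecreasing along orbits and vanishes near $\Sigma$. So $f$ and $f_{s,y}$ map each nonconstant orbit diffeomorphically onto the same interval. Sliding along orbits gives a unique diffeomorphism $\psi_{s,y}$ with $f\circ\psi_{s,y}=f_{s,y}$. It is the identity near $\Sigma$, and it is smooth in all variables by the implicit function theorem. By \eqref{eq:completion}, this is the required isotopy.
\end{proof}

\subsection{Reduction to one fiber}

Let $\Bl(\phi_x)$ be the space of blocks on the single fiber $E_x$, with germ $\phi_x$. The superlevel sets of $g$ define a map $\Bl(\phi_x)\to\colim_\PP\Filt(\PP)$.

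\begin{prop}\label{prop:local}
If this map is $\kappa$-connected for every $x$, then $\Bl(\phi)\to\Sh(\phi)$ is $(\kappa-m)$-connected.
\end{prop}
\begin{proof}
For compact $C\subset M$, let $\mathcal B(C)$ be the space of germs of blocks along $C$. Families of blocks can be pulled back along any smooth map over $M$. So a concordance given near $C'\subset C$ extends over $C$, by multiplying its parameter by a cutoff function on the base. The restriction maps therefore lift concordances. It follows that $\mathcal B(C\cup C')$ is the homotopy pullback of $\mathcal B(C)$ and $\mathcal B(C')$ over $\mathcal B(C\cap C')$, and that $\Bl(\phi)$ is the homotopy limit over an exhaustion of $M$. Also $\mathcal B(C)$ is the colimit over the compact neighborhoods of $C$. By \cite[Thm.~7.3.4.9]{Lurie}, $\mathcal B$ defines a sheaf of spaces with global sections $\Bl(\phi)$ and stalks $\mathcal B(\{x\})$.

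The restriction $\mathcal B(\{x\})\to\Bl(\phi_x)$ is an equivalence. To see this, trivialize $E$ over a chart centered at $x$. Given a compact family of blocks, choose a cutoff $\beta$ on the fiber, equal to $1$ near $\Sigma_x$ and compactly supported where all the blocks equal $(\phi,0,0)$. For $x'$ small, the triples
\[\big(f_{sx'}+\beta(\phi_{x'}-\phi_{sx'}),\ \ell_{+,sx'},\ \ell_{-,sx'}\big),\qquad s\in[0,1],\]
are blocks. At $s=0$ the formula uses only the block over $x$, and it extends any compact family of those.

By Propositions~\ref{prop:stalk} and~\ref{prop:completion}, the map $\mathcal B\to\mathcal S$ is now $\kappa$-connected on stalks. On a paracompact space of covering dimension $m$, taking global sections lowers connectivity by at most $m$ \cite[Lem.~7.2.1.7 and Thm.~7.2.3.6]{Lurie}.
\end{proof}

\section{The attaching problem}\label{sec:attaching}

\subsection{The main statement}

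\begin{thm}\label{thm:fiber}
If $\phi$ is $(a,b)$-split and $w\geq1$, then the map $\Bl(\phi_x)\to\colim_\PP\Filt(\PP)$ is $(\min(a,b)-w)$-connected.
\end{thm}

In this section we work in $F=E_x$ and drop the index $x$. Changing the signs of all functions exchanges $a$ with $b$ and $\ell_+$ with $\ell_-$. We make this change once and for all. Thus $c_0<\dots<c_r$, and a block is sent to $Y_j=[\{g<c_j\},\{g<c_0\}]$.

Let $T=D^k$, where
\begin{equation}\label{eq:range}
w+k\leq a,\qquad w+k\leq b.
\end{equation}
We are given a family of blocks over $\del T$, which we extend constantly over a closed collar $T_0$. We are also given an extension to $T$ of its map to $\colim\Filt(\PP)$. We must extend the family accordingly.

Put $X_0=\nabla\gamma-u\del_u+v\del_v$. All the given blocks equal $(\phi,0,0)$ on one neighborhood of $\Sigma$, and we choose their field $X$ equal to $X_0$ there. Fix $\PP$ so fine that the handles $H_j$ can be chosen in this neighborhood, with walls tangent to $X_0$, and that the given extension lands in $\Filt(\PP)$. Let $S_j$ be the union of the orbits of $X_0$ which stay in $H_j$. It is a compact subset of $\{u=v=0\}$.

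\subsection{Flows and their indices}

\begin{dfn}
A \emph{flow of height $j$} over $T$ consists of a local diffeomorphism $\iota:W\to F\times T$, a function $f$ on $W$, and a field $X$ tangent to the fibers of $W\to T$, such that:
\begin{itemize}
\item for $i\leq j$, the manifold $W$ contains a neighborhood of $S_i\times T$ on which $\iota$ is the inclusion and $(f,X)=(\phi,X_0)$;
\item $Xf>0$ except at the critical points of $\phi$ in these sets $S_i\times T$;
\item the union $S$ of the relatively compact orbits is compact, and each of its orbits either lies in some $S_i\times T$ or runs from $S_i\times T$ to $S_{i'}\times T$ with $i<i'$.
\end{itemize}
Only the germ along $S$ matters. The flow is \emph{thin} if the part of $S$ over $T\setminus T_0$ lies in a countable union of submanifolds of dimension at most $w+k$.
\end{dfn}

The given blocks define a flow of height $r$ over $T_0$, with $W=B^\circ$. Restricting a flow to $\{f<c_i\}$ truncates it to height $i$. The next lemma is of a kind due to Wilson and Yorke \cite{WY}.

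\begin{lem}\label{lem:WY}
On any compact neighborhood $W_0$ of $S$ there are functions $\ell_\pm\geq0$, zero near $S$, with $\pm X\ell_\pm>0$ wherever $\ell_\pm>0$. The block $B=\{\ell_\pm\leq1\}$ can be taken inside any given neighborhood of $S$.
\end{lem}
\begin{proof}
Cut $X$ off outside a neighborhood of $W_0$, so that it has compact support, and let $\varphi_s$ be its flow. Let $\eta\geq0$ be smooth with zero set $W_0$. The functions
\[\lambda_\pm=\int_0^\infty e^{-s^2}\,\eta\circ\varphi_{\pm s}\,ds\]
are smooth, and their common zero set is $S$. On $W_0$ we have $\pm X\lambda_\pm=\int_0^\infty2se^{-s^2}\eta\circ\varphi_{\pm s}\,ds$, which is positive exactly where $\lambda_\pm$ is. Take $\ell_\pm=\theta(\lambda_\pm/\epsilon-1)$, with $\theta$ as in Proposition~\ref{prop:toblock} and $\epsilon$ small.
\end{proof}

For a block $B$ around $S$, let $A\subset B^\circ$ be the relatively closed set of points whose backward orbit stays in $B$. Let $A_i\subset A$ consist of the points coming from $S_i\times T$. The union $A_{\leq i}=A_1\cup\dots\cup A_i$ is open in $A$. The \emph{index} of the flow is the filtered object $Y_i=\langle A_{\leq i}\rangle$ of $\Sp^F$. It is a version of the Conley index.

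\begin{lem}\label{lem:index}
The index depends only on the germ along $S$. Over a contractible parameter space, its graded pieces are canonically the $C_i$. For the flow of a block, it represents the image of that block in $\colim\Filt(\PP)$.
\end{lem}
\begin{proof}
Rescale $X$ to be complete on $B^\circ$. Let $O$ be an open, backward invariant neighborhood of $S$ in $B^\circ$. Its forward translates increase and cover $A$. The flow shows that the inclusions between them induce equivalences on the objects $\langle O\cap A_{\leq i}\rangle$. So $\langle O\cap A_{\leq i}\rangle\to\langle A_{\leq i}\rangle$ is an equivalence.

In Lemma~\ref{lem:WY}, a point of $B^\circ$ whose backward orbit stays in $W_0$ belongs to $A$, by the monotonicity of $\ell_\pm$. Taking $W_0$ to contain two given blocks, we see that the germ of $A$ along $S$ is the same for both. We also obtain arbitrarily small sets $O$ which serve for both. This proves the first claim.

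The same argument lets us shrink $A_i$ to a neighborhood of $S_i\times T$. There it agrees with the ascending set of $X_0$, since no orbit leaves $S_i\times T$ and returns to it. The complement of this ascending set in $H_i$ flows down to the bottom of $H_i$. Hence $\langle A_i\rangle\simeq C_i$.

For a block, $g$ tends to $-\infty$ along the backward orbits which leave $B^\circ$. So the inclusion $\{g<c_i\}\subset B^\circ\setminus A_{>i}$ is a weak equivalence, and $[\{g<c_i\},\{g<c_0\}]\simeq\langle A_{\leq i}\rangle$. All these equivalences are induced by inclusions. They are therefore compatible with each other and with refinement of $\PP$.
\end{proof}

Let $\Filt_j$ be the space of filtered objects with graded pieces $C_1,\dots,C_j$. Taking the index over each smooth simplex of $T$, a flow of height $j$ gives a \emph{classifying map} $T\to\Filt_j$. The fiber of $\Filt_j\to\Filt_{j-1}$ is the space of connecting maps $C_j\to Y_{j-1}[1]$.

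\subsection{The connecting map}

Fix a flow $W'$ of height $j-1$ over $T$, and put $c=c_{j-1}$. Let $B'\subset\{f<c\}$ be a small block, with associated $S'$, $A'$, $\ell'_\pm$ and $Y'=\langle A'\rangle$. Lifts of the classifying map to $\Filt_j$ correspond to maps $T\to\Map(C_j,Y'[1])$. The hypersurface $V'=\{\ell'_+=1/2\}\subset B'^\circ$ meets each orbit of $A'\setminus S'$ exactly once.

A backward orbit converging to $S_i\times T$ eventually has $u=0$. So $A'$ lies in a countable union of submanifolds of codimension $a$, all transverse to $V'$. In particular the pair $(B'^\circ,B'^\circ\setminus A')$ is $(a-1)$-connected, and $Y'$ has $a$-connective stalks.

Consider the points of $N\cap\{\gamma\geq c\}$ whose forward orbit stays in $\overline H_j$. Let $N_0$ be a small open neighborhood of this compact set in $N\cap\{\gamma\geq c\}$, backward invariant down to the level $c$. Put
\[\Delta=\{(y,u,0):y\in N_0,\ \gamma(y)-|u|^2\geq c\},\qquad K=\Delta\cap\{\phi=c\}.\]
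Then $K$ is a manifold of dimension $a+w-1$, and $\Delta\simeq N_0$ has homotopy dimension at most $w$. We may shrink $N_0$ at will. Then $K$ shrinks to the compact set $D\subset\{\phi=c\}$ of points whose forward orbit stays in $\overline H_j$.

\begin{dfn}
A \emph{partial map} consists of an open set $\Omega\subset K\times T$, a map $\psi:\Omega\to B'^\circ$ such that $Z=\psi^{-1}(A')$ is closed in $K\times T$, and a homotopy $\Psi:\Omega\times[0,1]\to F$ from the $F$-component of $\iota\psi$ to the projection $\Omega\to K\subset F$.
\end{dfn}

A partial map induces a morphism which depends only on its germ along $Z$:
\[[K\times T]\to[K\times T,(K\times T)\setminus Z]\simeq[\Omega,\Omega\setminus Z]\to Y'.\]

\begin{lem}\label{lem:connecting}
Suppose that, over $T$ or over $T_0$, the flow $W'$ is the truncation of a flow $W$ of height $j$ which is standard near $\Delta$. Then following orbits backward from $K$ to $V'$ defines a partial map. The connecting map of $W$ is the induced family of composites
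\[C_j\simeq[\Delta,K]\to[K][1]\to Y'[1].\]
\end{lem}
\begin{proof}
Each point of the compact set $S\cap\{f=c\}\subset D\times T$ flows back to a unique point of $A'\cap V'$. The time needed is bounded, since otherwise a limit of these segments would be an orbit of $S'$ meeting $V'$. So this time is continuous, and it extends smoothly to a neighborhood. This defines $\psi$, and the orbit segments define $\Psi$.

The sets $A$ and $A'$ agree near $S'$, and $\overline A$ meets the descending set of $S_j\times T$ only in $S$. So for small $N_0$ we have $(K\times T)\cap A=\psi^{-1}(A')$, and $\Delta\times T$ lies in an open set $O$ in which $A$ is closed. Consider the inclusion of triples
\[(\Delta\times T,\ K\times T,\ \emptyset)\to(O,\ O\setminus A_j,\ O\setminus A).\]
It induces an equivalence $[\Delta,K]\simeq\langle A_j\rangle$, because $\Delta\setminus A_j$ flows down onto $K$, and near $S_j$ the set $A_j$ is a product in the $v$ direction. The claim follows by naturality of connecting maps.
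\end{proof}

\subsection{Realizing a connecting map}

\begin{prop}\label{prop:step}
Let $W'$ be a thin flow of height $j-1$ over $T$, extending the truncation of the given flow over $T_0$. Fix a lift of its classifying map to $\Filt_j$, extending the given lift over $T_0$. Then this lift is realized, up to homotopy relative to $T_0$, by a thin flow of height $j$ which extends the given one over $T_0$.
\end{prop}
\begin{proof}
Lemma~\ref{lem:connecting} provides a partial map over $T_0$. All constructions below are relative to $T_0$. General position is applied over $T\setminus T_0$ only, as over $T_0$ we already have embeddings.

\emph{Step 1: a partial map.} The spectrum $\Hom([\Delta],Y')$ is $(a-w)$-connective. So the map $\Map([K],Y')\to\Map(C_j,Y'[1])$ is $(a-w)$-connected. By \eqref{eq:range}, the prescribed family of connecting maps comes from a section of $Y'$ over $K\times T$.

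Form the fibration over $K$ whose fiber at $e$ is the mapping cone of the inclusion between the homotopy fibers over $e$ of $B'^\circ\setminus A'$ and of $B'^\circ$. This cone is $(a-1)$-connected, and its suspension spectrum is $Y'_e$. By Freudenthal's theorem, its map to $\Omega^\infty Y'_e$ is $(2a-1)$-connected. Since
\[\dim(K\times T)=a+w+k-1\leq2a-1,\]
our section comes from a section of this fibration. Away from the cone points, such a section is a partial map. Conversely, a partial map and a cutoff function equal to $1$ near $Z$ give a section, which is how we prescribe it over $T_0$. We have thus found a partial map inducing the prescribed connecting maps.

\emph{Step 2: making $\psi$ fibered over $T$.} After shrinking $K$ and $\Omega$, we may assume that $\psi$ extends to a compact closure of $\Omega$, and that it maps the frontier of $\Omega$ in $K\times T$ into a compact subset of $B'^\circ\setminus A'$. For a point of $\Omega$ over $t\in T$, let $t'$ be the $T$-coordinate of its image. Move this image for unit time along the field
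\[(t-t')-\lambda|t-t'|X,\]
where the constant field $t-t'$ on $F\times T$ is pulled back by $\iota$. Discard the point when its image leaves $B'^\circ$.

For large $\lambda$, the direction of this field is uniformly close to that of $-X$. So points can only leave through $\{\ell'_-=1\}$, which is disjoint from the closure of $A'$. The frontier never meets $A'$, because under $-X$ its image leaves $B'$ in bounded time without meeting $A'$. We therefore obtain a homotopy of partial maps. It is stationary over $T_0$, and at its end $\psi$ is fibered over $T$.

\emph{Step 3: general position.} Make $\psi$ smooth and generic among fibered maps. By thinness, $S'$ has codimension at least $a+b$, which exceeds $\dim\Omega$ by \eqref{eq:range}. So $\psi$ misses $S'$. Shrinking $\Omega$ around $Z$ and sliding along orbits, we may assume that $\psi$ maps to $V'$. Make it generic again among fibered maps to $V'$. Multijet transversality and \eqref{eq:range} give the following.
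\begin{itemize}
\item The set $Z$ lies in a countable union of submanifolds of dimension $w+k-1$.
\item Along $Z$, the map $\psi$ is a fiberwise immersion. Indeed, failure has codimension $b+1$.
\item The map $\psi$ is injective on $Z$. Indeed, sharing one's image with a second point of $K$ has codimension $(n-1)-\dim K=b>w+k-1$.
\end{itemize}
Next arrange that $\Psi$ follows $X$ upward out of $V'$ near time $0$, follows $X_0$ upward into $K$ near time $1$, and is generic in between. Then $\Psi$ is a fiberwise immersion along $Z\times[0,1]$, since failure again has codimension $b+1>w+k$. Shrink $\Omega$ so that this holds everywhere.

\emph{Step 4: gluing.} The fiberwise normal bundle of $\Psi$ has rank $b$. It is framed at time $1$ by the coordinates $v$, and over $T_0$ by transport along the given flow. This framing extends over $\Omega\times[0,1]$. At time $0$ it frames the normal bundle of $\psi$ in $V'$.

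Use the framing to thicken $\Omega$ to a small neighborhood $\tilde\Omega$ of the compact set $Z\cap(D\times T)$ in $\{\phi=c\}\times T$. Then $\psi$ extends to an open embedding $\tilde\Omega\to V'$. Likewise $\Psi$ extends to a fibered local diffeomorphism $\tilde\Omega\times[0,1]\to F\times T$, which follows the two flows near its ends.

Define $W$ by joining $B'^\circ\cap\{\ell'_+\leq1/2\}$ to $H_j\times T$ with the tube $\tilde\Omega\times[0,1]$, and adding short open collars along the flow to both pieces. Extend $X$ over the tube as a positive multiple of the time direction, and extend $f$ so that it increases along the tube. Both choices are convex, so they can agree with the given ones over $T_0$.

The set $S$ is the union of $S'$, of $S_j\times T$, and of the orbits through $Z\cap(D\times T)$. It is compact. It is thin, because $\dim(N\times T)=w+k$ and by the first item of Step 3. By Lemma~\ref{lem:connecting}, the connecting map is the prescribed one.
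\end{proof}

\subsection{Proof of Theorem~\ref{thm:fiber}}

Start from the empty flow and apply Proposition~\ref{prop:step} for $j=1,\dots,r$. We obtain a thin flow of height $r$ which extends the given one and has the prescribed classifying map.

Perturb the $F$-component of $\iota$, keeping it fixed over $T_0$ and near the sets $S_j\times T$. Since $w\geq1$, we have
\[2(w+k)\leq a+b<n.\]
So generically $\iota$ is injective on $S$, and hence near $S$. Lemma~\ref{lem:WY} now gives a family of blocks in $F$. Here we extend $f$ arbitrarily away from $B$, and extend $\ell_\pm$ by interpolating with the constant $2$.

Over $\del T$, we now have the old block and a smaller new one, for the same flow. It remains to join them. Take a third, still smaller block $\ell''_\pm$ from Lemma~\ref{lem:WY}, with $W_0$ a neighborhood of the old block. If $\ell_\pm$ denotes either of the first two, then $\ell_\pm+s\ell''_\pm$ and $s\ell_\pm+\ell''_\pm$ define blocks for all $s\in[0,1]$. Once both have been deformed to $\ell''_\pm$, we can interpolate linearly between the two extensions of $f$. The germ along $S$ never changes, so by Lemma~\ref{lem:index} neither does the classifying map. \qed

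\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
We prove the conclusion for every $(a,b)$-split germ with $w\geq1$. By Theorem~\ref{thm:fiber} and Proposition~\ref{prop:local}, the composite
\[\Bl(\phi)\to\GF(\phi\oplus h)\to\Sh(\phi)\]
is $(\min(a,b)-w-m)$-connected. Represent the given map $\del D^k\to\GF(\phi)$ by a tame function over $M\times\del D^k$. By Proposition~\ref{prop:toblock} applied over this base, its stabilization is homotopic to the completion of a map $\del D^k\to\Bl(\phi)$. Solve the lifting problem in $\Bl(\phi)$ and take the completion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $\phi$ be any germ, defined on a stabilization of $E$ with fiber dimension $n\geq1$. Then $\phi\oplus h^j$ is $(j,j)$-split with $w=n$. The previous proof solves all lifting problems for this germ with $k\leq j-n-m$. Letting $j$ grow, we find that $\colim_j\GF(\phi\oplus h^j)\to\Sh(\phi)$ is an equivalence. By Lemma~\ref{lem:moser}, this is the map between the vertical homotopy fibers of \eqref{eq:square}.
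\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variables}]
After adding squares to $f$, its germ $\phi$ satisfies the Hessian hypothesis of Theorem~\ref{thm:unstable} with $a,b\geq w+m$ and $a+b+w=n$. As long as $a$ or $b$ exceeds $w+m$, we have $n\geq3w+2m+1\geq2m+4$, and Lemma~\ref{lem:destabilize} removes a square of the corresponding sign. After a fibered isotopy of $f$, we thus have $\phi=\phi'\oplus q$. Here $q$ is a constant form, and $\phi'$ has $3w+2m$ variables and $a=b=w+m$.

Adding $q$ identifies $\Sh(\phi')$ with $\Sh(\phi)$. By Theorem~\ref{thm:unstable} with $k=0$, there is $f'\in\GF(\phi'\oplus h)$ such that $f'\oplus q$ and $f\oplus h$ lie over the same component of $\Sh(\phi)$. By Theorem~\ref{thm:stable} and Lemma~\ref{lem:moser}, they have fiberwise isotopic stabilizations. Optimality is Proposition~\ref{prop:sharp}.
\end{proof}

\begin{rem}\label{rem:nongeneric}
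For arbitrary $\Lambda$, continue removing squares until $a=b=m+1$, so that $n=w+2m+2$. Then stabilize $n+m$ times, which gives a split germ to which the case $k=0$ applies. The resulting function has $3n+2m+2=3w+8m+8$ variables.
\end{rem}

\section{Examples}\label{sec:examples}

\subsection{Optimality}

\begin{prop}\label{prop:sharp}
Let $w\geq1$ and $M=\R P^m$. Let $\Lambda$ be the union of the $1$-jets of $2w+2$ distinct constants. Then $\Lambda$ has a tame generating function of spread $w$ such that every function equivalent to it, in the sense of Theorem~\ref{thm:variables}, has at least $3w+2m+2$ variables.
\end{prop}
\begin{proof}
Let $L$ be the tautological line bundle on $M$. Consider the local system of spectra on $M$ given by
\[\Theta_x=\big(S^{mL_x}\wedge\R P^{2w}/\R P^{w-1}\big)[-m-w].\]
Its colimit over $M$ is a shift of the smash product of the stunted projective spaces $\R P^{2m}_m$ and $\R P^{2w}_w$. So $Sq^{m+w}$ is nonzero on the bottom mod $2$ cohomology class, which has degree $0$.

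Put $Y=\Theta\oplus\Theta^\vee[w]$, where $\vee$ denotes the fiberwise dual. Then $Y^\vee\simeq Y[-w]$. The cell filtrations of the summands give a filtration of $Y$ with $2w+2$ graded pieces. These are sphere bundles of virtual vector bundles, of ranks $0,\dots,w$.

Let $\phi$ be given, along the components of $\Lambda$, by nondegenerate quadratic forms whose positive eigenbundles are these virtual bundles plus a common trivial bundle. The microsheaf $\mu(\phi)$ consists of the sphere bundles of the positive eigenbundles. So a shift of the filtered local system $Y$ is a point of $\Sh(\phi)$. By Theorem~\ref{thm:stable}, it comes from a generating function, which has spread $w$.

Let $f$ be an equivalent function with $n$ variables. Its indices fill an interval $[a,a+w]$ and its coindices fill $[b,b+w]$, where $n=a+b+w$. The stable homotopy types of the pairs $(\R^n,\{f_x\gg0\})$ form the local system $Y[b]$. Hence there is a class
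\[\alpha\in H^b(M\times\R^n,\{f\gg0\};\Z/2)\qquad\text{with }Sq^{m+w}\alpha\neq0.\]
This forces $b\geq m+w>m$, so $\alpha$ maps to zero in $H^b(M\times\R^n;\Z/2)$. It is therefore the coboundary of a class of degree $b-1$, on which $Sq^{m+w}$ is again nonzero. Thus $b\geq m+w+1$.

By Alexander duality, the pairs $(\R^n,\{f_x\ll0\})$ form the local system $Y^\vee[n-b]\simeq Y[a]$. The same argument gives $a\geq m+w+1$, and so $n\geq3w+2m+2$.
\end{proof}

\begin{rem}
The stabilization in Theorem~\ref{thm:unstable} cannot be omitted, however large $n$ is. Take $M$ a point and $\Lambda$ empty, so that $\Sh(\phi)$ is contractible. For $n\geq5$ there are contractible manifolds $V$, not simply connected at infinity, with $V\times\R\cong\R^n$. The projection to $\R$ is tame and has no critical points, but it is not isotopic to a linear function.
\end{rem}

\subsection{A fiber which is not contractible}

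\begin{ex}
Let $\Lambda\subset J^1\R$ be the standard unknot. On $\R\times\R^n$, its generating function is stably unique up to shift \cite{JT,CS}. Now take $E=\R\times S^1$, so that the coefficients are modules over the spherical group ring $R=\mathbf S[t^{\pm1}]$.

As in \cite{CS}, a sheaf is determined by its stalk inside the front, and its microlocalization is the corresponding constant local system on $\Lambda$. By Proposition~\ref{prop:semilocal}, the bottom row of \eqref{eq:square} is obtained by applying $\Map(\Lambda,-)$ to the infinite loop map
\[S^1\times\Z\times BO\to\Z\times BGL_1(R),\]
given by the unit $t$ and the $J$-homomorphism. If $\Phi$ is the fiber of this map, Theorem~\ref{thm:stable} gives $\GF_\Lambda(E)\simeq S^1\times\Z\times BO\times\Omega\Phi$. The map is injective on $\pi_1$, and on $\pi_2$ it is the inclusion of the constants in $\pi_1R=\mathbf F_2[t^{\pm1}]$. Hence
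\[\pi_0\GF_\Lambda(E)\cong\Z\times\mathbf F_2[t^{\pm1}]/\mathbf F_2.\]
The second factor is invisible to the germ and to the sheaf of ordinary spectra. It is the group familiar from the second obstruction of Hatcher and Wagoner \cite{HW}.
\end{ex}

\appendix

\section{Tame functions}\label{app}

The first lemma uses del Hoyo's method of disjoint tubes \cite{dH}.

\begin{lem}\label{lem:lifts}
Let $f$ be tame. Away from $\Sigma_f$, every complete vector field on $M\times\R$ lifts under $\bar f$ to a field whose orbits do not go to infinity in finite time. There is also a vertical field $X$, zero on $\Sigma_f$ and with $Xf>0$ elsewhere, such that:
\begin{itemize}
\item[$(*)$] for every compact $C\subset E$ and compact interval $I$, the orbit segments in $f^{-1}(I)$ which meet $C$ all lie in one compact set.
\end{itemize}
\end{lem}
\begin{proof}
Choose a locally finite family of small compact balls $Q_i$ whose interiors cover $M\times\R$. Over $Q_i$, walls are compact and can be chosen to enclose any compact set. Choosing one wall at a time, we find an exhausting sequence of walls over each $Q_i$, such that all these walls are disjoint and form a locally finite family. Tangency to them is a convex condition, so a partition of unity gives lifts, and a field $X$, tangent to all of them.

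An orbit segment lying over the interior of one $Q_i$ cannot cross the walls over $Q_i$. This rules out escape in finite time. By the Lebesgue number lemma, each segment in $(*)$ is a union of a bounded number of such segments, which proves $(*)$.
\end{proof}

These lifts may be modified on compact sets without losing completeness. This gives the local triviality statements used in the text. Transporting a distant hypersurface along them gives walls over $U\times I$, for a small ball $U$ and any bounded interval $I$. Multiplying the enclosed domains by a long interval and rounding corners shows that $f\pm u^2$ is tame.

\begin{lem}\label{lem:tame}
The completion of a block is tame.
\end{lem}
\begin{proof}
Trivialize $E$ as $U\times F$ over a compact ball, and fix a bound on $|\hat f|$. Let $F_1\subset F$ be a large compact domain with $B\subset U\times\operatorname{int}F_1$. We claim that for large $R$, the boundary of $F_1\times\{y_+^4+y_-^4\leq R\}$ is a wall, once its corners are rounded. Choose $\epsilon>0$ so that, within $U\times F_1$, the set $B^\epsilon=\{\ell_\pm<1+\epsilon\}$ misses $U\times\del F_1$ and lies in the neighborhood of $B$ where $X$ is given.

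Over $\del F_1$, one of the derivatives $\del\hat f/\del y_\pm$ is nonzero. It remains to consider the face $y_+^4+y_-^4=R$, including the corner. Over $B^\epsilon\setminus\Sigma$ we have $X\hat f>0$. Elsewhere we differentiate along the tangent field $y_-^3\del_{y_+}-y_+^3\del_{y_-}$, which gives
\[J=y_-^3P'_++y_+^3P'_-,\qquad P_\pm=P(y_\pm,\ell_\pm),\quad P'_\pm=1-(1-\ell_\pm)e^{y_\pm}=P_\pm-y_\pm.\]
Suppose that $J=0$ along a sequence with $R\to\infty$ and $P_+-P_-$ bounded.

If $P_\pm<0$, the two formulas for $P'_\pm$ show that $y_\pm P'_\pm<0$. So if both $P_\pm$ are negative, the two terms of $J$ are nonzero and have the same sign, which is a contradiction. Over $\Sigma$ both $P_\pm$ tend to $-\infty$, so this case is excluded. Outside $B^\epsilon$ we may assume by symmetry that $\ell_+\geq1+\epsilon$. Passing to a subsequence, there are three cases.
\begin{itemize}
\item If $y_+\to-\infty$, then both $P_\pm$ tend to $-\infty$, which has been excluded.
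\item If $y_+$ is bounded, then so is $P_-$. Hence $y_-\to+\infty$, and $J\geq y_-^3-O(y_-)>0$.
\item If $y_+\to+\infty$, then $P_-\to+\infty$. Hence $y_-\to+\infty$, and $J\geq\epsilon e^{y_+}y_-^3-y_+^3y_->0$.\qedhere
\end{itemize}
\end{proof}

\begin{rem}
In \cite{CS}, the map $\bar f$ is required to be a fibration over $\{|z|\geq c(x)\}$, and a fibration over $\{|z|\leq c(x)\}$ outside a single closed set proper over $M$. Such a function is tame in our sense, as one sees by transporting a distant hypersurface with local trivializations.

Conversely, for $E=M\times\R^n$ we may take $F_1$ above to be a ball, and let its radius and $R$ depend on $x$. This gives a single wall over all of $\{|z|\leq c(x)\}$. By Lemma~\ref{lem:lifts}, completions are then tame in the sense of \cite{CS}. By Proposition~\ref{prop:toblock}, so is the stabilization of every tame generating function. The two definitions therefore give the same stable space.
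\end{rem}

\begin{thebibliography}{99}
\small
\bibitem{AI} D. \'Alvarez-Gavela and K. Igusa, \emph{A Legendrian Turaev torsion via generating families}, arXiv:1911.01393.
\bibitem{AIS} D. \'Alvarez-Gavela, K. Igusa and M. Sullivan, \emph{Legendrian and Lagrangian higher torsion}, arXiv:2603.28007.
\bibitem{Conley} C. Conley, \emph{Isolated invariant sets and the Morse index}, CBMS 38, Amer. Math. Soc., 1978.
\bibitem{CS} S. Courte and V. Shende, \emph{A topological classification of generating functions}, arXiv:2606.00687.
\bibitem{dH} M. del Hoyo, \emph{Complete connections on fiber bundles}, Indag. Math. 27 (2016).
\bibitem{EG} Y. Eliashberg and M. Gromov, \emph{Lagrangian intersection theory: finite-dimensional approach}, Amer. Math. Soc. Transl. (2) 186 (1998).
\bibitem{Franks} J. Franks, \emph{Morse--Smale flows and homotopy theory}, Topology 18 (1979).
\bibitem{FR} D. Fuchs and D. Rutherford, \emph{Generating families and Legendrian contact homology in the standard contact space}, J. Topol. 4 (2011).
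\bibitem{Giroux} E. Giroux, \emph{Formes g\'en\'eratrices d'immersions lagrangiennes}, C. R. Acad. Sci. Paris 306 (1988).
\bibitem{HW} A. Hatcher and J. Wagoner, \emph{Pseudo-isotopies of compact manifolds}, Ast\'erisque 6 (1973).
\bibitem{JT} J. Jordan and L. Traynor, \emph{Generating family invariants for Legendrian links of unknots}, Algebr. Geom. Topol. 6 (2006).
\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.
\bibitem{Kragh} T. Kragh, \emph{Generating functions in $\R^{2n}$ and the Hatcher--Waldhausen map}, arXiv:1804.02557.
\bibitem{KL} C. Kuo and W. Li, \emph{Spherical adjunction and Serre functor from microlocalization}, arXiv:2210.06643.
\bibitem{Latour} F. Latour, \emph{Transversales lagrangiennes, p\'eriodicit\'e de Bott et formes g\'en\'eratrices pour une immersion lagrangienne dans un cotangent}, Ann. Sci. \'Ec. Norm. Sup\'er. 24 (1991).
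\bibitem{Lurie} J. Lurie, \emph{Higher topos theory}, Princeton Univ. Press, 2009.
\bibitem{MW} I. Madsen and M. Weiss, \emph{The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. 165 (2007).
\bibitem{RS} M. Robalo and P. Schapira, \emph{A lemma for microlocal sheaf theory in the $\infty$-categorical setting}, Publ. Res. Inst. Math. Sci. 54 (2018).
\bibitem{TT} H. L. Tanaka and L. Traynor, \emph{A stable homotopy invariant for Legendrians with generating families}, arXiv:2408.01587.
\bibitem{Theret} D. Th\'eret, \emph{A complete proof of Viterbo's uniqueness theorem on generating functions}, Topology Appl. 96 (1999).
\bibitem{Viterbo} C. Viterbo, \emph{Symplectic topology as the geometry of generating functions}, Math. Ann. 292 (1992).
\bibitem{Volpe} M. Volpe, \emph{The six operations in topology}, arXiv:2110.10212.
\bibitem{Wall} C. T. C. Wall, \emph{Classification problems in differential topology IV: thickenings}, Topology 5 (1966).
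\bibitem{WY} F. W. Wilson and J. Yorke, \emph{Lyapunov functions and isolating blocks}, J. Differential Equations 13 (1973).
\end{thebibliography}

\end{document}
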